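# The loop coproduct and self-intersections, without Morse theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hingston and Wahl proved that the $k$-th iterate of the loop coproduct vanishes on every homology class represented by loops with at most $k$-fold self-intersections, and that the converse holds on spheres and projective spaces. We give short proofs of both statements from the definition of the coproduct. The tools are excision, the Thom isomorphism and the classical description of the cut locus.

## 1. The theorem

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge1$, oriented over a commutative ring $R$. Chains have coefficients in $R$. Thus $R=\mathbb Z$ is allowed when $M$ is orientable, and $R=\mathbb Z/2$ is always allowed. Let $\Lambda$ be the space of $H^1$ loops $\mathbb R/\mathbb Z\to M$, and let $M\subset\Lambda$ be the constant loops.

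For $X\in H_*(\Lambda)$, write $\operatorname{int}(X)\le k$ if $X$ has a representative in which every nonconstant loop visits each point at most $k$ times. Write $\operatorname{int}_0(X)\le k$ if this is required only at the base point of each loop. Let $\widehat\vee$ be the lifted loop coproduct, recalled in §2, and let $\Delta$ be the degree one operator given by rotating loops.

**Theorem** (Hingston–Wahl [HW, Theorems 4.2(C) and 5.2]). *Let $X\in H_*(\Lambda)$ and $k\ge1$.*

**(a)** *If $\operatorname{int}_0(X)\le k$, then $\widehat\vee^kX=0$. If $\operatorname{int}(X)\le k$, then $\widehat\vee^kX=\widehat\vee^k\Delta X=0$.*

**(b)** *If $M$ is $S^m$, $\mathbb RP^m$, $\mathbb CP^m$, $\mathbb HP^m$ or $\mathbb OP^2$, then*
$$\operatorname{int}(X)\le k\iff\operatorname{int}_0(X)\le k\iff\widehat\vee^kX=0 .$$

### Previous work

The only proof of the full theorem that I know is the original one. For (a), it uses a second model of the coproduct, a tube radius adapted to the cycle, and a formula for the $k$-th iterate obtained as in the proof of coassociativity. For (b), it uses:

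- Morse–Bott theory of the energy, with Ziller's nondegeneracy and index computations [Z];
- the Goresky–Hingston structure theorems for both loop products on manifolds all of whose geodesics are closed [GH, 13.4, 14.2, 14.8];
- a comparison of the coproduct with the product of [GH], through tubular neighbourhoods in loop spaces.

Later work explains these ring structures through Rabinowitz Floer homology [CHO, COS]. The coproduct has also been computed on complex and quaternionic projective spaces [S1] and on based loop spaces of sphere quotients [C].

### What is new

The contribution is the proof, which uses none of those ingredients. We take only definitions from [HW].

Part (a) is an induction over open subsets of $\Lambda$. For (b) we use the space of all paths, which is homotopy equivalent to $M$. Two exact sequences show that loop classes are built by repeatedly prefixing a pair of minimal geodesics. A single boundary formula shows that the coproduct removes this pair again. Neither the homology of $\Lambda$ nor any ring structure needs to be computed.

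The argument works over $R$ directly. The proof of (b) in [HW] passes to a field over which the given class is nonzero. That reduction misses torsion elements such as $2\in\mathbb Z/4$, which need no special treatment here. In §5 we also obtain the identity $\wedge\circ\widehat\vee=0$ of [HW] in a few lines.

Several ideas have antecedents. The exact sequences are fibrewise Wang sequences for a double mapping cylinder; compare [GrH]. Families of broken geodesics go back to Bott and Samelson [BS], and biangles to Ballmann, Thorbergsson and Ziller. Our two operations are suggested by the classes $\Theta$ and $\Omega$ of [GH]. Extensions of the coproduct to path spaces appear in [S2]. Cuts tested against a cocycle are used on based loop spaces in [CDZ].

## 2. The coproduct

Let $I=[0,1]$, let $P$ be the space of $H^1$ paths $I\to M$, and let $\rho$ be the injectivity radius. Write $\gamma^{-1}$ for the reversed path and $\gamma[s,t]$ for a restriction, rescaled to $I$.

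The concatenation $\star$ gives each factor time proportional to the square root of its energy. It is associative, and constant factors disappear. Restriction and $\star$ are continuous, because $H^1$ convergence is equivalent to uniform convergence together with convergence of energy. The homotopy $\gamma\mapsto\gamma[s,1]$ deformation retracts $P$ onto $M$, ending at the map $e(\gamma)=\gamma(1)$.

The space $P$ is covered by the open sets
$$U=\{\gamma: d(\gamma(0),\gamma(1))<\rho\},\qquad N=P\setminus\Lambda .$$
For $\gamma\in U$, let $g(\gamma)$ be the minimal geodesic with the same endpoints, and put $r(\gamma)=g(\gamma)^{-1}\star\gamma\in\Lambda$. In $P\times I$ consider
$$F=\{(\gamma,s):\gamma(s)=\gamma(1)\}\ \subset\ O=\{(\gamma,s):\gamma[s,1]\in U\}.$$
Cutting at time $s$ and adding short geodesics gives maps $a:O\to P$ and $b:O\to\Lambda$:
$$a(\gamma,s)=\gamma[0,s]\star g(\gamma[s,1]),\qquad b(\gamma,s)=r(\gamma[s,1]).$$
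Note that **$a(\gamma,s)$ has the same endpoints as $\gamma$.**

Let $\tau$ be a Thom cocycle of the diagonal in $M\times M$, vanishing on simplices that miss the diagonal. We also write $\tau$ for its pullback under $(\gamma,s)\mapsto(\gamma(1),\gamma(s))$, and for the restriction of this pullback to $P=P\times\{0\}$.

For any open cover of a space there is a chain map $\operatorname{sd}$ into the chains whose simplices each lie in a member of the cover. It is chain homotopic to the identity. Both it and the homotopy preserve the chains of every subspace [H, proof of Proposition 2.21]. Using the cover of $P\times I$ by $O$ and the complement of $F$, define
$$\Phi z=\tau\cap\operatorname{sd}(z\times I)\in C_*(O),\qquad z\in C_*(P).$$
With $\mathrm{AW}$ the Alexander–Whitney map, the coproduct of [HW, §1.5] is
$$\vee=\mathrm{AW}\circ(a,b)_*\circ\Phi:\ C_*(\Lambda,M)\to C_*(\Lambda,M)^{\otimes2}.$$
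Its iterates are $\vee^0=1$ and $\vee^k=(1\otimes\vee^{k-1})\vee$.

Write $z\mapsto\bar z$ for the projection $C_*(\Lambda)\to C_*(\Lambda,M)$. It has the section $j=1-e_*$, and the lifted coproduct is $\widehat\vee z=(j\otimes j)\vee\bar z$. Hence $\widehat\vee^kz=j^{\otimes(k+1)}\vee^k\bar z$. Since $j$ is split injective, in homology
$$\widehat\vee^kX=0\iff\vee^k\bar X=0. \tag{1}$$

**Conventions.** Chain maps of nonzero degree commute with $\partial$ up to sign, and cap products evaluate on front faces. Changing the cap convention, Thom cocycle, subdivision, tube radius or metric changes $\vee$ only by chain homotopy and sign. Hingston and Wahl also multiply the terms of bidegree $(i,i')$ by $(-1)^{n+ni}$. This is the sign isomorphism associated with a degree shift of the tensor factors, so it does not affect vanishing.

A class is *carried by* a subspace $K$ if it comes from $H_*(K)$.

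## 3. Proof of (a)

Let $W_k\subset\Lambda$ consist of the loops that cannot be cut at their base point into $k+1$ loops, each reaching distance $\rho$ from it. Explicitly, $\gamma\notin W_k$ if there are times $t_0\le s_1\le t_1\le\dots\le s_k\le t_k$ in $I$ with
$$\gamma(s_i)=\gamma(0),\qquad d(\gamma(t_i),\gamma(0))\ge\rho\quad\text{for all } i .$$
These are closed conditions and the times range over a compact set, so $W_k$ is open. Three properties are immediate.

1. $W_0$ deformation retracts onto $M$, by radial contraction to the base point.
2. If $\gamma\in W_k$, $k\ge1$ and $\gamma(s)=\gamma(0)$, then $\gamma[0,s]\in W_0$ or $\gamma[s,1]\in W_{k-1}$.
3. $W_k$ contains the constant loops and all loops that visit their base point at most $k$ times.

By property 1, the projection $\pi:C_*(\Lambda,M)\to C_*(\Lambda,W_0)$ is a chain homotopy equivalence. Put $\psi_k=\pi^{\otimes(k+1)}\vee^k$. We claim that *$\psi_k$ is null-homotopic on $C_*(W_k,M)$.* For $k=0$ it is zero there.

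Let $k\ge1$. By property 2, the space $W_k\times I$ is covered by the relatively open sets $a^{-1}(W_0)$, $b^{-1}(W_{k-1})$ and the complement of $F$. Subdivide further, with respect to this cover, before capping with $\tau$. This changes $\vee$ on $C_*(W_k,M)$ by a chain homotopy. Simplices in the third set are killed by $\tau$, and those in the first are killed by $\pi\otimes1$. So on $C_*(W_k,M)$, the map $(\pi\otimes1)\vee$ is homotopic to a chain map into
$$C_*(\Lambda,W_0)\otimes C_*(W_{k-1},M).$$
By induction, $1\otimes\psi_{k-1}$ is null-homotopic on this complex. Since $\psi_k=(1\otimes\psi_{k-1})(\pi\otimes1)\vee$, the claim follows.

Thus $\vee^k$ vanishes on $H_*(W_k,M)$. Property 3 and (1) give the first assertion of (a). The second follows because rotating a loop does not change how often it visits a point, so $\operatorname{int}(X)\le k$ implies $\operatorname{int}(\Delta X)\le k$. ∎

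## 4. Proof of (b)

It remains to show that $\vee^k\bar X=0$ implies $\operatorname{int}(X)\le k$. We may assume that $X$ is homogeneous.

Give $M$ its standard metric. Put $q=n$ for a sphere, and $q=1,2,4,8$ for the projective spaces over $\mathbb R,\mathbb C,\mathbb H,\mathbb O$ respectively. We use the classical description of the cut locus [B, Chapters 3 and 5]:

> The diameter of $M$ equals $\rho$, and $\mathrm{Cut}=\{(x,y):d(x,y)=\rho\}$ is a submanifold of $M\times M$ of codimension $q$. The map $(x,u)\mapsto(x,\exp_x\rho u)$ identifies the unit tangent bundle of $M$ with the normal sphere bundle of $\mathrm{Cut}$. Its fibres are great $(q-1)$-spheres in the unit spheres of the spaces $T_xM$.

On a sphere the fibre is the whole unit sphere. On a projective space it is a Hopf fibre.

### Step 1. Two Thom isomorphisms

Let $Q=P\setminus U$ be the space of paths whose endpoints are at distance $\rho$. Let $\Gamma\subset Q$ be the space of geodesics of length $\rho$. Define
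$$\mathbb D_\Lambda=\{(\eta,\gamma):\gamma\in\Lambda,\ \eta\text{ a geodesic of length}\le\rho\text{ ending at }\gamma(0)\},$$
$$\mathbb D_Q=\{(\eta,\gamma):\gamma\in Q,\ \eta\text{ a final segment of a minimal geodesic from }\gamma(1)\text{ to }\gamma(0)\}.$$
These are disc bundles of ranks $n$ and $q$ over $\Lambda$ and $Q$, pulled back from the diagonal and from $\mathrm{Cut}$. On their zero sections $\eta$ is constant, and on their boundaries $\eta\in\Gamma$. The map $\phi(\eta,\gamma)=\eta\star\gamma$ sends $\partial\mathbb D_\Lambda$ into $Q$ and $\partial\mathbb D_Q$ into $\Lambda$.

**Lemma 1.** *The inclusions $\Lambda\subset U$ and $Q\subset N$ are homotopy equivalences, and $\phi$ induces isomorphisms*
$$H_*(\mathbb D_\Lambda,\partial\mathbb D_\Lambda)\cong H_*(P,N),\qquad H_*(\mathbb D_Q,\partial\mathbb D_Q)\cong H_*(P,U).$$

*Proof.* The map $\phi$ sends the two open disc bundles into $U$ and $N$ respectively. In both cases a homotopy inverse is $\zeta\mapsto(\eta,\eta^{-1}\star\zeta)$, with $\eta$ determined by the endpoints of $\zeta$ as follows. For $\zeta\in U$, take $\eta=g(\zeta)$. For $\zeta\in N$, prolong the minimal geodesic from $\zeta(1)$ to $\zeta(0)$ to length $\rho$, and let $\eta$ be the added segment. This segment is constant if $\zeta\in Q$.

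Each composite inserts a backtrack along $\eta$, which can be shrunk without moving endpoints. So each open disc bundle, paired with the complement of its zero section, is homotopy equivalent to $(U,U\cap N)$ or $(N,N\cap U)$ respectively. Excision finishes the proof. ∎

From now on we identify $H_*(U)=H_*(\Lambda)$ and $H_*(N)=H_*(Q)$.

The class $\tau\in H^n(P,N)$ pulls back under $\phi$ to a Thom class of $\mathbb D_\Lambda$. We also need a class $\sigma\in H^q(P,U)$ pulling back to a Thom class of $\mathbb D_Q$, and a locally constant function $\epsilon:\Lambda\to\{\pm1\}$, such that
$$a^*\sigma=(\epsilon\circ b)\,p^*\sigma\quad\text{in }H^q\big(O,\,O\cap(U\times I)\big), \tag{2}$$
where $p(\gamma,s)=\gamma$. There are two cases.

- For spheres and for projective spaces over $\mathbb C,\mathbb H,\mathbb O$, the manifold $\mathrm{Cut}$ is a sphere or is simply connected, so its normal bundle is orientable. Pull its Thom class back by the endpoint map and take $\epsilon=1$. Then (2) holds because $a$ preserves endpoints.
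- For $\mathbb RP^n$, lift $\gamma$ to a path $\tilde\gamma$ in $S^n$ and put $f(\gamma)=\langle\tilde\gamma(0),\tilde\gamma(1)\rangle$. Then $Q=f^{-1}(0)$, and $f\circ\phi$ changes sign at the centre of each fibre of $\mathbb D_Q$. Let $\sigma$ be the pullback under $f$ of the generator of $H^1(\mathbb R,\mathbb R\setminus0)$, and let $\epsilon=f|_\Lambda$. Since $\gamma$ is homotopic to $a\star b$ with fixed endpoints, $f\circ a=(\epsilon\circ b)(f\circ p)$. This gives (2).

By Lemma 1 and the Thom isomorphism theorem, we have isomorphisms
$$t_1:H_*(P,N)\to H_{*-n}(\Lambda),\qquad [z]\mapsto r_*[\tau\cap\operatorname{sd}z],$$
$$t_2:H_*(P,U)=H_*(N,N\cap U)\to H_{*-q}(Q),\qquad [z]\mapsto[\sigma\cap z].$$

### Step 2. Building classes by prefixing geodesics

Using the connecting maps of the pairs $(P,N)$ and $(P,U)$, define
$$T_1=\partial t_1^{-1}:H_*(\Lambda)\to H_{*+n-1}(Q),\qquad T_2=\partial t_2^{-1}:H_*(Q)\to H_{*+q-1}(\Lambda).$$
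The Thom isomorphism is natural under restriction of a disc bundle to a subspace $K$ of its base. Therefore, for $i=1,2$:

$(*)$ *If $y$ is carried by $K$, then $T_iy$ is carried by those paths in the target space that have the form $\eta\star\gamma$, with $\eta\in\Gamma$ and $\gamma\in K$.*

**Lemma 2.** *Every $X\in H_*(\Lambda)$ can be written as*
$$X=X_0+T_2(y_0+T_1Y), \tag{3}$$
*where $X_0$ is carried by $M$, $y_0\in H_*(Q)$ is carried by $\Gamma$, and $Y\in H_*(\Lambda)$.*

*Proof.* Put $X_0=e_*X$. Then $X-X_0$ vanishes in $H_*(P)$, so by exactness it equals $T_2y$ for some $y\in H_*(Q)=H_*(N)$.

Let $\mathbb D_M$ be the restriction of $\mathbb D_\Lambda$ to $M$. Its boundary is $\Gamma$, and $\phi$ gives a map of exact sequences
$$\begin{array}{ccccc}
H_*(\Gamma)&\to&H_*(\mathbb D_M)&\to&H_*(\mathbb D_M,\Gamma)\\
\downarrow&&\downarrow&&\downarrow\\
H_*(N)&\to&H_*(P)&\to&H_*(P,N).
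\end{array}$$
The middle arrow is an isomorphism, as both spaces deformation retract onto $M$. Under the Thom isomorphisms the right arrow is $H_{*-n}(M)\to H_{*-n}(\Lambda)$, which is injective.

Hence the image of $y$ in $H_*(P)=H_*(\mathbb D_M)$ vanishes in $H_*(\mathbb D_M,\Gamma)$, and so comes from some $y_0\in H_*(\Gamma)$. Then $y-y_0$ vanishes in $H_*(P)$, so it equals $T_1Y$ for some $Y$. ∎

### Step 3. The coproduct removes the prefix

**Lemma 3.** *There is a cocycle $\omega\in C^{q-1}(\Lambda,M)$ such that the operator $D=(\omega\otimes1)\vee$ on $H_*(\Lambda,M)$ satisfies*
$$D\bar X=\pm\,\epsilon\bar Y$$
*for every decomposition (3).*

*Proof.* For a cochain $\alpha$ on $P$ and a chain $z$ in $P$, put
$$D_\alpha z=b_*(a^*\alpha\cap\Phi z)\in C_*(\Lambda,M).$$
At $s=1$ the map $b$ takes values in $M$. At $s=0$ we have $a=g$ and $b=r$. The boundary formulas for cross and cap products therefore give
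$$\partial D_\alpha z=\pm D_\alpha\partial z\ \pm D_{\delta\alpha}z\ \pm r_*\big(g^*\alpha\cap(\tau\cap\operatorname{sd}z)\big). \tag{4}$$
We use this formula twice.

*First take $\alpha=1$*, and write $E=D_1$. The last term of (4) vanishes for chains in $N$, so $E$ induces a map $H_*(N)\to H_*(\Lambda,M)$. Applying (4) to a relative cycle representing $t_1^{-1}Y$ gives
$$ET_1Y=\pm\bar Y. \tag{5}$$
If $\gamma\in\Gamma$ and $(\gamma,s)\in O$, then $b(\gamma,s)$ runs out and back along a geodesic of length less than $\rho$, so it lies in $W_0$. Since $H_*(W_0,M)=0$, we get
$$Ey_0=0. \tag{6}$$

*Next take $\alpha$ to be a primitive of $\sigma$.* Represent $\sigma$ by a cocycle vanishing on $C_*(U)$. The space $G=g(U)\subset U$ of short geodesics deformation retracts onto $M$, so $H^*(P,G)=0$. Hence $\sigma=\delta w$ for a cochain $w$ vanishing on $C_*(G)$. Its restriction $\omega$ to $\Lambda$ is a cocycle of $(\Lambda,M)$. Since $g^*w=0$, formula (4) becomes
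$$\partial D_wz=\pm D_w\partial z\pm D_\sigma z. \tag{7}$$
As $a$ preserves endpoints, $D_\sigma$ vanishes on $C_*(U)$. So $D_w$ is a chain map on $C_*(U)$. On $C_*(\Lambda)$ it equals $(\omega\otimes1)\vee$, by the formula for $\mathrm{AW}$. We may therefore compute $D$ by applying $D_w$ to any representing cycle in $U$.

Let $y\in H_*(Q)$. Represent $t_2^{-1}y$ by a chain $z$ in $N$ with $\partial z$ in $N\cap U$. Then $\partial z$ represents $T_2y$, and $\sigma\cap z$ represents $y$. By (7),
$$D\,\overline{T_2y}=\pm[D_\sigma z].$$
Because $z$ lies in $N$, the boundary of $\Phi z$ has no term at $s=0$. Thus $\Phi z$ is a cycle modulo $C_*(O\cap(U\times I))+C_*(P\times\{1\})$. In $H_*(O,P\times\{1\})$ we then have
$$[a^*\sigma\cap\Phi z]=(\epsilon\circ b)\,[p^*\sigma\cap\Phi z]=\pm(\epsilon\circ b)\,[\Phi(\sigma\cap z)].$$
The first equality is (2). For the second, interchange the caps with $p^*\sigma$ and $\tau$, and use that $p^*\sigma\cap(z\times I)$ is homologous to $\pm(\sigma\cap z)\times I$. These standard identities come from natural chain homotopies, so they hold modulo sums of chain groups of subspaces and are compatible with excision.

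Applying $b_*$ gives $D\,\overline{T_2y}=\pm\epsilon Ey$. Now take $y=y_0+T_1Y$ and use (5), (6) and $\bar X_0=0$. ∎

### Step 4. Conclusion

A *biangle* is a loop $\eta'\star\eta$ with $\eta,\eta'\in\Gamma$. Let $B_k$ be the space of concatenations of at most $k$ biangles with a common base point. The empty concatenations are included, so $B_0=M$.

*Claim: if $D^k\bar X=0$, then $X$ is carried by $B_k$.*

This is clear for $k=0$. For $k\ge1$, write $X$ as in (3). Lemma 3 gives $D^{k-1}(\epsilon\bar Y)=0$. By induction $\epsilon Y$ is carried by $B_{k-1}$, and hence so is $Y$. By $(*)$, the class $T_2T_1Y$ is carried by $B_k$ and $T_2y_0$ is carried by $B_1$. This proves the claim.

Since $D^k=\pm(\omega^{\otimes k}\otimes1)\vee^k$, the claim applies whenever $\vee^k\bar X=0$. It remains to deform the biangles, with fixed base points, into simple or constant loops.

A biangle at $x$ is given by unit vectors $u,v\in T_xM$ with $\exp_x\rho u=\exp_x\rho v$. If $u\ne v$ it is simple, because distinct minimal geodesics with the same endpoints meet only at those endpoints. Leave it unchanged when $|u-v|\ge1$.

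When $|u-v|\le1$, put
$$\ell=\rho\min(1,\ |u-v|+1-\lambda),\qquad\lambda\in[0,1].$$
In $T_xM$ take the segment from $0$ to $\ell u$, the short circular arc centred at $0$ from $\ell u$ to $\ell v$, and the segment from $\ell v$ to $0$. Apply $\exp_x$ to these three paths and concatenate them with $\star$.

If $\ell=\rho$, the arc maps to a point, because the fibres over $\mathrm{Cut}$ are great spheres. We then recover the original biangle. This happens at $\lambda=0$ and also when $|u-v|=1$, so the two prescriptions define a continuous deformation of all biangles.

At $\lambda=1$, the loop is constant if $u=v$. If $0<|u-v|<1$, it is the image of the boundary of a nondegenerate sector inside the injectivity radius, so it is simple.

A concatenation of $i$ biangles has length $2i\rho$, and its factors are its restrictions to $i$ equal subintervals. So we can deform all factors at once, continuously on $B_k$. Constant factors disappear under $\star$. Each resulting nonconstant loop is therefore a concatenation of at most $k$ simple loops, and visits each point at most $k$ times. Thus $\operatorname{int}(X)\le k$. ∎

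## 5. The product of the coproduct

The path space also gives a short proof of the companion statement [HW, Theorem 4.3]. Here $M$ is again any closed $R$-oriented manifold.

The Chas–Sullivan product $\wedge$ of [HW, §1.4] caps a class of $\Lambda\times\Lambda$ with $(e\times e)^*\tau$, retracts a neighbourhood of $\Lambda\times_M\Lambda$ onto that subspace, and applies the concatenation map $\mu$. It carries the same sign correction as the coproduct, and the two corrections cancel in the composite.

**Proposition.** *$\wedge\circ\widehat\vee=0$ on $H_*(\Lambda)$.*

*Proof.* Let $\chi\in H^n(M)$ be the restriction of $\tau$ to the diagonal. On a class $A$ carried by $\Lambda\times_M\Lambda$, the product is $e^*\chi\cap\mu_*A$.

For a cycle $z$ in $\Lambda$, the class $\widehat\vee[z]\in H_*(\Lambda\times\Lambda)$ is represented by
$$A=(1-(e\times1)_*)(1-(1\times e)_*)\,(a,b)_*\Phi z .$$
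This is a cycle in $\Lambda\times_M\Lambda$ whose projection to $M$ is zero. So $Y=\mu_*[A]$ satisfies $e_*Y=0$. It therefore vanishes in $H_*(P)$, and hence in $H_*(P,N)$.

The formula for $t_1$ makes sense for every $M$, and it sends the image of $Y$ in $H_*(P,N)$ to $e^*\chi\cap Y$. Hence $\wedge\widehat\vee[z]=e^*\chi\cap Y=0$. ∎
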